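\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}

\title{\Large\bfseries A complete solution to the intersection--union problem\\ over alphabets with at least three letters}
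\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family $\F\subseteq[m]^n$ is $(t_1,\ldots,t_m)$-intersecting if, for each letter $j$, any two of its words both carry $j$ in at least $t_j$ positions. For $m=2$, finding the largest such family is Katona's intersection--union problem, and Frankl conjectured that a product of Hamming balls on disjoint blocks of coordinates is optimal. For $m\geq3$, Frankl and Kupavskii found the maximum when $n$ is so large that the letters need not compete for coordinates. We solve the problem for all $m\geq3$, all $n$ and all $t_1,\ldots,t_m$. The product construction is always optimal, and there are no other extremal families.

We also determine the largest product of the sizes of two cross $(t_1,\ldots,t_m)$-intersecting families, again for all parameters with $m\geq3$. This gives the one-family bound when $n-\sum_jt_j$ is even. When $n-\sum_jt_j$ is odd, two families can do strictly better than one, and we overcome this parity obstruction with a concave potential function.
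\end{abstract}

{\bf AMS Classification}: 05D05; 05C65

{\bf Keywords}: Intersection--union problem; Integer sequences; Cross $t$-intersecting families; Biased measures

\tableofcontents

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. A family of sets is \textit{$t$-intersecting} if any two members share at least $t$ elements. Katona \cite{Katona} found the largest $t$-intersecting subfamily of $2^{[n]}$. For families of $k$-sets the answer is the Complete Intersection Theorem of Ahlswede and Khachatrian \cite{AK97}, and Filmus \cite{Filmus} proved its version for biased measures. The optimal examples in these theorems are the \textit{Frankl families}
\[
 \{A\subseteq[n]:|A\cap T|\geq t+r\},\qquad |T|=t+2r.
\]
The corresponding question for words asks for the largest subset of $[m]^n$ in which any two words agree in at least $t$ positions. After work of Frankl and F\"uredi \cite{FF}, it was settled by Ahlswede and Khachatrian \cite{AK98} and by Frankl and Tokushige \cite{FT}.

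This paper concerns what happens when several intersection conditions, one for each letter, are imposed on the same coordinates.

\subsection{The intersection--union problem and larger alphabets}

For $x\in[m]^n$ and $j\in[m]$, let $A_j(x)=\{v\in[n]:x_v=j\}$. Let $\bt=(t_1,\ldots,t_m)$ be a vector of nonnegative integers. Two families $\F,\G\subseteq[m]^n$ are \textit{cross $\bt$-intersecting} if
\[
 |A_j(x)\cap A_j(y)|\geq t_j
 \qquad\text{for all }x\in\F,\ y\in\G,\ j\in[m].
\]
If this holds with $\G=\F$, then $\F$ is \textit{$\bt$-intersecting}. Nonempty examples exist exactly when the \textit{excess}
\[
 d=n-(t_1+\cdots+t_m)
\]
is nonnegative.

\begin{problem}[Katona for $m=2$; Frankl and Kupavskii \cite{FK} in general]\label{prob}
Determine the maximum size of a $\bt$-intersecting family in $[m]^n$.
\end{problem}

There is a natural construction. Choose integers $r_j\geq0$ with $\sum_jr_j\leq\lfloor d/2\rfloor$ and pairwise disjoint sets $T_j\subseteq[n]$ with $|T_j|=t_j+2r_j$. Then
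\begin{equation}\label{eq:product}
 \bigl\{x\in[m]^n:|A_j(x)\cap T_j|\geq t_j+r_j\text{ for every }j\in[m]\bigr\}
\end{equation}
is $\bt$-intersecting. To record its size, put
\[
 B(s,i)=\Pr\bigl(\Bin(s,1/m)\geq i\bigr),\qquad K_t(r)=B(t+2r,t+r),
\]
and
\begin{equation}\label{eq:W}
 W(N)=\max\Bigl\{\prod_{j=1}^mK_{t_j}(r_j):r_j\in\mathbb Z_{\geq0},\ r_1+\cdots+r_m\leq N\Bigr\}.
\end{equation}
The largest family of the form \eqref{eq:product} has $m^nW(\lfloor d/2\rfloor)$ words.

For $m=2$, Problem~\ref{prob} concerns set families with pairwise intersections of size at least $t_1$ and pairwise unions of size at most $n-t_2$. Frankl conjectured in his thesis that \eqref{eq:product} is optimal; see \cite{FK,CFW} for the history. The case $t_1=t_2=1$ is due to Daykin and Lov\'asz \cite{DL} and Seymour \cite{Seymour}. Frankl \cite{Frankl75} proved the case $t_1=1$, and Bang, Sharp and Winkler \cite{BSW} treated $d\leq3$. Chang, Frankl and Wang \cite{CFW} recently proved the conjecture for $t_1,t_2\geq2$ and $n\geq2^{15}(t_1+t_2-2)^3$.

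For $m\geq3$, the function $K_t(r)$ attains its maximum at
\[
 r^*(t)=\max\Bigl\{0,\Bigl\lceil\frac{t-m+1}{m-2}\Bigr\rceil\Bigr\}.
\]
Using a correlation inequality, Frankl and Kupavskii \cite{FK} bounded the density of a $\bt$-intersecting family by $\prod_jK_{t_j}(r^*(t_j))$. This solves Problem~\ref{prob} when
\begin{equation}\label{eq:FKrange}
 n\geq\sum_{j=1}^m\bigl(t_j+2r^*(t_j)\bigr),
\end{equation}
that is, when all letters can have their best blocks at once. For smaller $n$ the letters compete for coordinates, as they do for $m=2$ and $t_1,t_2\geq2$, and the correlation bound is no longer attained. For instance, if $m=3$ and all $t_j\geq2$, then \eqref{eq:FKrange} leaves open the range $\sum_jt_j\leq n<3\sum_jt_j-12$.

Our main result settles Problem~\ref{prob} for every $m\geq3$.

\begin{theorem}\label{thm:main}
Let $m\geq3$, let $t_1,\ldots,t_m$ be nonnegative integers, and suppose that $d=n-\sum_jt_j\geq0$. If $\F\subseteq[m]^n$ is $\bt$-intersecting, then
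\[
 |\F|\leq m^n\,W\bigl(\lfloor d/2\rfloor\bigr).
\]
Equality holds if and only if $\F$ has the form \eqref{eq:product}, where $(r_1,\ldots,r_m)$ attains the maximum in \eqref{eq:W} for $N=\lfloor d/2\rfloor$.
\end{theorem}

Thus the analogue of Frankl's product conjecture holds over every alphabet with at least three letters. Our method needs $m\geq3$ and gives nothing for the binary conjecture.

\subsection{A product theorem for two families}

Wu and Feng \cite[Theorem~1.7]{WF} proved that cross $\bt$-intersecting families satisfy $|\F||\G|\leq m^{2d}$ if $t_j\leq m-1$ for all $j$. Under this hypothesis every $r^*(t_j)$ is zero. We determine the maximum product for arbitrary $t_j$. For an integer $e\geq0$, let
\[
 C_t(e)=B\bigl(t+e,\,t+\lfloor e/2\rfloor\bigr)\,B\bigl(t+e,\,t+\lceil e/2\rceil\bigr).
\]

\begin{theorem}\label{thm:cross}
Let $m\geq3$ and $d=n-\sum_jt_j\geq0$. The maximum of $|\F||\G|$ over cross $\bt$-intersecting families $\F,\G\subseteq[m]^n$ equals
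\[
 m^{2n}\max\Bigl\{\prod_{j=1}^mC_{t_j}(e_j):e_j\in\mathbb Z_{\geq0},\ e_1+\cdots+e_m\leq d\Bigr\}.
\]
If $d$ is even, this number is $\bigl(m^nW(d/2)\bigr)^2$.
\end{theorem}

For even $d$, Theorem~\ref{thm:cross} implies the bound in Theorem~\ref{thm:main}. For odd $d$ it does not. Take $m=3$, $\bt=(4,0,0)$ and $n=5$. The largest $\bt$-intersecting family has $3$ words. On the other hand, the word $11111$ and the $11$ words with at least four letters $1$ form a cross $\bt$-intersecting pair with product $11>3^2$.

\subsection{Proof strategy and organization}

The basic tool is a comparison of two opposite modifications of a pair of families. One enlarges the first family at the expense of the second, and the other does the reverse. If neither increases the product, then the modified parts must be large. Zhang and Wu \cite{ZW} and Wu and Feng \cite[Section~2.2]{WF} use this comparison on the boundary generating sets of a shifted pair. We apply it to each letter at each coordinate. In an optimal pair, a letter that uses a coordinate turns out to be needed there by at least half of the words, and it follows that no two letters use the same coordinate. What remains is a problem about one letter, which we solve with the generating set and pushing--pulling methods of Ahlswede and Khachatrian \cite{AK97,AK99}.

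For odd $d$, we start from the pair $(\F,\F)$, where $\F$ is extremal. Unless some coordinate is unused, Theorem~\ref{thm:cross} on $n-1$ coordinates shows that each coordinate has a dominant letter. Some letter then dominates a block of the wrong parity. We separate the letters by the same modifications as before. The danger is that the two families drift apart and exploit this block, as in the example above. To control this, we replace the size of a family by a concave potential that discounts one of the two sides of the block.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:single} treats one letter, and Section~\ref{sec:cross} proves Theorem~\ref{thm:cross}. Section~\ref{sec:odd} deals with odd excess and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m\geq3$, $p=1/m$ and $q=1-p$. We abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$ to $A+v$ and $A-v$, and we put $z_+=\max\{z,0\}$. The \textit{density} of a family $\F\subseteq[m]^n$ is $\nu(\F)=|\F|/m^n$.

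\subsection{Biased measure and shifting}

For $\U\subseteq2^{[a]}$, let $\mu(\U)=\sum_{A\in\U}p^{|A|}q^{a-|A|}$. We quote two results, both for our value $p\leq1/3$.

\begin{theorem}[Filmus \cite{Filmus}]\label{thm:filmus}
Let $a\geq t\geq1$, and let $\U\subseteq2^{[a]}$ be $t$-intersecting. Then $\mu(\U)\leq\max\{K_t(r):t+2r\leq a\}$, and equality holds only for Frankl families.
\end{theorem}

Families $\U,\V$ of sets are \textit{cross $t$-intersecting} if $|A\cap A'|\geq t$ for all $A\in\U$ and $A'\in\V$. The next statement is a special case of \cite[Theorem~1.2]{WF}, where the earlier work on $t=1$ and $t=2$ is described.

\begin{theorem}\label{thm:small}
Let $t\in\{1,2\}$, and let $\U,\V\subseteq2^{[a]}$ be cross $t$-intersecting. Then $\mu(\U)\mu(\V)\leq p^{2t}$.
\end{theorem}

An \textit{upset} is a family closed under taking supersets. A family $\U$ is \textit{shifted} if $A-v+u\in\U$ whenever $v\in A\in\U$, $u\notin A$ and $u<v$. Applying the usual shifts to two cross $t$-intersecting families simultaneously, we can make both of them shifted; see \cite{Frankl87}. Each shift replaces an element of some sets by a smaller element. It preserves the measure, the cross $t$-intersection property and the property of being an upset.

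For an upset $\U$ and a coordinate $v$, define
\[
 \U^{+v}=\{A:A+v\in\U\},\qquad \U^{-v}=\{A:A-v\in\U\}.
\]
We say that $\U$ \textit{depends on $v$} if these two families differ. Both are upsets that do not depend on $v$, and they depend only on coordinates on which $\U$ depends. Since $(A+v)\cap(A'-v)\subseteq A\cap A'$,
\begin{equation}\label{eq:transfer}
 \text{if $\U,\V$ are cross $t$-intersecting, then so are $\U^{+v},\V^{-v}$.}
\end{equation}

\subsection{Two numerical lemmas}

The first lemma is the form in which we use the comparison from \cite{ZW,WF}.

\begin{lemma}\label{lem:exchange}
Let $R,R'>0$, and let $\xi,\eta\geq0$ be not both zero. Suppose that
\[
 (1+R\xi)(1-\eta)\leq1\qquad\text{and}\qquad(1-\xi)(1+R'\eta)\leq1.
\]
Then $\xi,\eta>0$ and
\[
 \xi\geq\frac{RR'-1}{R(R'+1)},\qquad \eta\geq\frac{RR'-1}{R'(R+1)}.
\]
In particular, if $R=R'=m-1$, then $\xi,\eta\geq\frac{m-2}{m-1}\geq\frac12$.
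\end{lemma}

\begin{proof}
If exactly one of $\xi,\eta$ were zero, one of the hypotheses would fail. So both are positive, and the hypotheses say that $1/\eta\leq1+1/(R\xi)$ and $1/\xi\leq1+1/(R'\eta)$. Hence
\[
 \frac1\xi\leq1+\frac1{R'}+\frac1{RR'\xi},
\]
which is the bound on $\xi$. The bound on $\eta$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:CK}
For $t\geq1$ and $e\geq0$, we have $C_t(e)\leq K_t(\lfloor e/2\rfloor)K_t(\lceil e/2\rceil)$.
\end{lemma}

\begin{proof}
For even $e$ the two sides coincide. Let $e=2r+1$, $s=t+e$ and $c=t+r$. We must show that $B(s,c)B(s,c+1)\leq B(s-1,c)B(s+1,c+1)$. Conditioning on the last trial gives
\[
 \frac{B(s,c)}{B(s-1,c)}=1+\frac p{S_0},\qquad
 \frac{B(s+1,c+1)}{B(s,c+1)}=1+\frac p{S_1},
\]
where, for $\delta\in\{0,1\}$,
\[
 S_\delta=\frac{B(s-1+\delta,c+\delta)}{\Pr(\Bin(s-1+\delta,p)=c-1+\delta)}
 =\sum_{h=1}^{s-c}\frac1{(m-1)^h}\prod_{i=0}^{h-1}\frac{s-c-i}{c+\delta+i}.
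\]
Comparing term by term, we get $S_1\leq S_0$.
\end{proof}

\section{The product bound for one letter}\label{sec:single}

\begin{proposition}\label{prop:single}
Let $a\geq t\geq1$, and let $\U,\V\subseteq2^{[a]}$ be cross $t$-intersecting. Then
\[
 \mu(\U)\mu(\V)\leq\max_{0\leq e\leq a-t}C_t(e).
\]
\end{proposition}

Since $C_t(0)=p^{2t}$, Theorem~\ref{thm:small} covers $t\leq2$. In the rest of this section, $t\geq3$ and $(\U,\V)$ is a shifted pair with maximum product. By maximality, both families are nonempty upsets.

Let $s$ be the largest coordinate on which one of them depends, and regard both as subfamilies of $2^{[s]}$. A shifted upset that depends on $s$ depends on every $v<s$. Indeed, choose $A$ with $A\notin\U$ and $A+s\in\U$. If $\U$ did not depend on $v$, then $A-v+s\in\U$, so $A+v\in\U$ by shiftedness, and hence $A\in\U$.

\subsection{Bounding the number of coordinates}

\begin{lemma}\label{lem:popular}
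For every $v\in[s]$, we have $\mu(\{A\in\U:v\notin A\})\leq p\,\mu(\U)$, and likewise for $\V$.
\end{lemma}

\begin{proof}
Write $\mu(\{A\in\U:A-v\notin\U\})=\xi\mu(\U)$, and define $\eta$ in the same way for $\V$. These numbers are not both zero. We have
\[
 \mu(\U^{+v})=\bigl(1+(m-1)\xi\bigr)\mu(\U),\qquad \mu(\U^{-v})=(1-\xi)\mu(\U),
\]
and similarly for $\V$. By \eqref{eq:transfer}, maximality and Lemma~\ref{lem:exchange}, $\xi,\eta\geq(m-2)/(m-1)$. The members of $\U$ that avoid $v$ have measure $q(1-\xi)\mu(\U)\leq p\,\mu(\U)$.
\end{proof}

\begin{lemma}\label{lem:extent}
We have $s\leq5t-2$.
\end{lemma}

\begin{proof}
Let $\cP_i=\{A\in\U:|A|=i,\ A-s\notin\U\}$, and define $\cQ_j$ in the same way for $\V$. Choose $i,j$ with $i+j=s+t$ such that $\cP_i\cup\cQ_j\neq\emptyset$.

Suppose that $A\in\cP_i$ and $A'\in\V$ satisfy $|(A-s)\cap A'|<t$. Then $s\in A'$ and $|A\cap A'|=t$, so $A'-s\notin\V$. If some $u\in[s]$ were outside $A\cup A'$, then $A-s+u\in\U$ would meet $A'$ in only $t-1$ points. Thus $A\cup A'=[s]$ and $A'\in\cQ_j$. We may therefore add all sets $A-s$ with $A\in\cP_i$ to $\U$, provided that we delete $\cQ_j$ from $\V$. The added sets have measure $(m-1)\mu(\cP_i)$. The opposite modification is allowed as well, so Lemma~\ref{lem:exchange} gives
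\[
 \frac{\mu(\cP_i)}{\mu(\U)},\ \frac{\mu(\cQ_j)}{\mu(\V)}\ \geq\ \frac{m-2}{m-1}.
\]

By symmetry, assume that $i\leq j$. The sets $A-s+u$, with $A\in\cP_i$ and $u\notin A$, lie in $\U$ and avoid $s$. By double counting, there are at least $|\cP_i|(s-i)/i$ of them. Lemma~\ref{lem:popular} yields
\[
 \frac{s-i}{i}\leq\frac{m-1}{m(m-2)}\leq\frac23.
\]
If $s-i\geq2$, the first inequality is strict, because $[s-1]$ is a further member of $\U$ avoiding $s$. If $s-i\leq1$, then $(s-i)/i\leq1/3$, as $i\geq t\geq3$. In both cases $3s<5i$. Since $s\geq2i-t$, it follows that $i\leq3t-1$. Thus $3s<15t-5$, as required.
\end{proof}

\subsection{Symmetry and completion of the proof}

\begin{lemma}\label{lem:symmetric}
Both $\U$ and $\V$ are invariant under all permutations of $[s]$.
\end{lemma}

\begin{proof}
Let $\ell\leq s$ be maximal such that both families are invariant under the permutations of $[\ell]$, and suppose that $\ell<s$. For $1\leq b\leq\ell$, let $\X_b$ consist of the sets $A\in\U$ such that
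\[
 \ell+1\notin A,\qquad |A\cap[\ell]|=b,\qquad A-u+(\ell+1)\notin\U\quad\text{for }u\in A\cap[\ell].
\]
The last condition does not depend on the choice of $u$. Let $\X_b^+$ be the family of all these sets $A-u+(\ell+1)$. As $\X_b$ is invariant under the permutations of $[\ell]$,
\[
 \mu(\X_b^+)=\frac{b}{\ell+1-b}\,\mu(\X_b).
\]
Define $\Y_b$ and $\Y_b^+$ in the same way for $\V$. By shiftedness and the choice of $\ell$, one of the families $\X_b,\Y_b$ is nonempty for some $b$. By symmetry, let $\X_b\neq\emptyset$, and put $b'=\ell+t-b$.

\textbf{We claim that a set $A'\in\V$ meeting a member of $\X_b^+$ in fewer than $t$ points lies in $\Y_{b'}$.} Write that member as $A_0\cup\{\ell+1\}\cup Z$, with $A_0\subseteq[\ell]$, $|A_0|=b-1$ and $Z\cap[\ell+1]=\emptyset$. For each $u\in[\ell]\setminus A_0$, the set $A_u=A_0\cup\{u\}\cup Z$ belongs to $\U$ and so meets $A'$ in at least $t$ points. It follows that
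\[
 [\ell]\setminus A_0\subseteq A',\qquad \ell+1\notin A',\qquad |A_u\cap A'|=t.
\]
If $z\in Z\cap A'$, then $A'-z+(\ell+1)\in\V$ meets $A_u$ in $t-1$ points, which is impossible. Hence $|A_0\cap A'|=t-1$ and $|A'\cap[\ell]|=b'$. Finally, $A'-u+(\ell+1)$ meets $A_u$ in $t-1$ points, so it is not in $\V$. This proves the claim.

Since $\U$ cannot be enlarged, the claim shows that $b'\leq\ell$ and $\Y_{b'}\neq\emptyset$. Moreover, both
\[
 (\U\cup\X_b^+,\ \V\setminus\Y_{b'})\qquad\text{and}\qquad(\U\setminus\X_b,\ \V\cup\Y_{b'}^+)
\]
are cross $t$-intersecting. Interchanging the families if necessary, assume that $t\leq b\leq b'$. Lemma~\ref{lem:extent} gives $2b\leq\ell+t\leq6t-3$, so
\begin{equation}\label{eq:bupper}
 b\leq3t-2.
\end{equation}
Apply Lemma~\ref{lem:exchange} with $R=b/(\ell+1-b)$ and $R'=b'/(\ell+1-b')$. Since $b+b'=\ell+t$, we obtain
\[
 \frac{\mu(\X_b)}{\mu(\U)}\geq\frac{RR'-1}{R(R'+1)}=\frac{t-1}{b}.
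\]
The members of $\X_b$, together with the sets obtained from them by adding a point of $[\ell]$, lie in $\U$ and avoid $\ell+1$. Their total measure is $\mu(\X_b)\bigl(1+\frac{\ell-b}{(m-1)(b+1)}\bigr)$, and $\ell-b\geq b-t$. Lemma~\ref{lem:popular} now gives
\begin{equation}\label{eq:blower}
 b\geq m(t-1)\Bigl(1+\frac{b-t}{(m-1)(b+1)}\Bigr).
\end{equation}

For $m\geq4$, this implies $b\geq4(t-1)>3t-2$, contrary to \eqref{eq:bupper}. For $m=3$, it first gives $b\geq3t-3>t$, and then $b>3t-3$. So $b=3t-2$, and \eqref{eq:blower} becomes $3t-1\geq3(t-1)^2$. This is false for $t\geq3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
By Lemma~\ref{lem:symmetric}, $\U=\{A:|A|\geq i\}$ and $\V=\{A:|A|\geq j\}$ for some $i,j\leq s$. Cross $t$-intersection and maximality force $i+j=s+t$. Binomial tails are log-concave, so $B(s,i)B(s,j)$ is largest when $|i-j|\leq1$. Therefore $\mu(\U)\mu(\V)\leq C_t(s-t)$.
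\end{proof}

\section{The exact theorem for two families}\label{sec:cross}

\subsection{Systems and transfers}

A \textit{system} is a tuple $\bU=(\U_1,\ldots,\U_m)$ of upsets in $2^{[n]}$. It defines the family of words
\[
 \F(\bU)=\{x\in[m]^n:A_j(x)\in\U_j\text{ for every }j\}.
\]
A pair $(\bU,\bV)$ is \textit{admissible} if $\U_j$ and $\V_j$ are cross $t_j$-intersecting for every $j$, and both $\F=\F(\bU)$ and $\G=\F(\bV)$ are nonempty. Then $\F$ and $\G$ are cross $\bt$-intersecting. Whenever an admissible pair is under discussion, $\F$ and $\G$ denote these two families.

The letter $j$ \textit{uses} the coordinate $v$ if $\U_j$ or $\V_j$ depends on $v$. The pair is \textit{separated} if no coordinate is used by two letters. In that case there are disjoint sets $L_1,\ldots,L_m\subseteq[n]$ such that $j$ uses only coordinates of $L_j$. We may then regard $\U_j,\V_j$ as nonempty cross $t_j$-intersecting subfamilies of $2^{L_j}$. By independence,
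\begin{equation}\label{eq:factor}
 |L_j|\geq t_j,\qquad \nu(\F)=\prod_{j=1}^m\mu(\U_j),\qquad \nu(\G)=\prod_{j=1}^m\mu(\V_j).
\end{equation}

A word $x\in\F$ is \textit{$(j,v)$-pivotal} if $A_j(x)-v\notin\U_j$. Such a word has $x_v=j$. Pivotal words of $\G$ are defined using $\V_j$.

The system \textit{generated} by a family of words has as its $j$th entry the upset generated by the sets $A_j(x)$, with $x$ in the family. If this entry depends on $v$, then one of its minimal sets contains $v$, and so the family contains a $(j,v)$-pivotal word. Two nonempty cross $\bt$-intersecting families generate an admissible pair. If their product is maximum, then they coincide with the families defined by that pair.

The two \textit{transfers} at $(j,v)$ replace $(\U_j,\V_j)$ by $(\U_j^{+v},\V_j^{-v})$ and by $(\U_j^{-v},\V_j^{+v})$, respectively. Denote the resulting pairs of families by $(\F^+,\G^-)$ and $(\F^-,\G^+)$. By \eqref{eq:transfer}, they are cross $\bt$-intersecting. After a transfer, $j$ no longer uses $v$, and no new use has appeared.

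Let $\cP$ be the set of $(j,v)$-pivotal words of $\F$. Let $\cP^*$ be the set of words obtained from members of $\cP$ by changing the letter at $v$. Such a change only enlarges the sets $A_i(x)$ with $i\neq j$. Hence
\begin{equation}\label{eq:effect}
 \F^-=\F\setminus\cP,\qquad \F^+\supseteq\F\cup\cP^*,\qquad \F\cap\cP^*=\emptyset,\qquad |\cP^*|=(m-1)|\cP|.
\end{equation}

\subsection{Separation of the letters}

\begin{lemma}\label{lem:separation}
The systems generated by a cross $\bt$-intersecting pair with maximum product form a separated pair.
\end{lemma}

\begin{proof}
Consider any admissible pair for which $|\F||\G|$ is maximum, and suppose that $\F$ or $\G$ contains a $(j,v)$-pivotal word. By \eqref{eq:effect} and Lemma~\ref{lem:exchange},
\begin{equation}\label{eq:half}
 \text{at least a fraction $\tfrac{m-2}{m-1}$ of each of $\F$ and $\G$ is $(j,v)$-pivotal.}
\end{equation}

Now take the generated systems, and suppose that distinct letters $i,j$ use $v$. Then \eqref{eq:half} applies to both letters. No word is both $(i,v)$-pivotal and $(j,v)$-pivotal. Therefore $m=3$, and each letter is pivotal at $v$ for exactly half of $\F$ and half of $\G$.

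Perform the first transfer at $(j,v)$. We have $|\F^+|\geq2|\F|$ and $|\G^-|=|\G|/2$. So the new pair also has maximum product, and $\F^+=\F\cup\cP^*$. If $x'\in\cP^*$ arises from $x\in\cP$, then $A_i(x')-v=A_i(x)\in\U_i$, so $x'$ is not $(i,v)$-pivotal. Thus exactly a quarter of $\F^+$ is $(i,v)$-pivotal. This contradicts \eqref{eq:half} for the new pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Given $e_1,\ldots,e_m$ with sum at most $d$, choose disjoint sets $T_j$ of sizes $t_j+e_j$. Let $\F$ consist of the words with at least $t_j+\lfloor e_j/2\rfloor$ letters $j$ in $T_j$ for every $j$. Define $\G$ in the same way with $\lceil e_j/2\rceil$. This pair is cross $\bt$-intersecting, and $\nu(\F)\nu(\G)=\prod_jC_{t_j}(e_j)$.

Conversely, take a pair with maximum product. By Lemma~\ref{lem:separation}, \eqref{eq:factor} and Proposition~\ref{prop:single},
\[
 \nu(\F)\nu(\G)\leq\prod_{j=1}^mC_{t_j}(e_j)
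\]
for some integers $0\leq e_j\leq|L_j|-t_j$. Here we take $e_j=0$ if $t_j=0$, noting that $C_0(0)=1$. Since $\sum_je_j\leq d$, the first assertion follows.

Suppose that $d$ is even. Write $e_j=r_j+r_j'$ with $|r_j-r_j'|\leq1$. By alternating the roundings of the odd $e_j$, we can arrange that $\sum_jr_j$ and $\sum_jr_j'$ differ by at most one. Both sums are then at most $d/2$, and Lemma~\ref{lem:CK} gives $\prod_jC_{t_j}(e_j)\leq W(d/2)^2$. This value is attained by two copies of an optimal family \eqref{eq:product}.
\end{proof}

\section{The exact theorem for one family}\label{sec:odd}

Most of this section is devoted to the following counterpart of Lemma~\ref{lem:separation}.

\begin{proposition}\label{prop:sep}
Let $\F_0$ be a $\bt$-intersecting family of maximum size, and let $\bU_0$ be the system it generates. Then $\F_0=\F(\bU_0)$, and $(\bU_0,\bU_0)$ is separated.
\end{proposition}

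The first assertion is immediate from maximality. If $d$ is even, then $(\F_0,\F_0)$ has maximum product by Theorem~\ref{thm:cross}, and Lemma~\ref{lem:separation} applies. Until the end of the proof of Proposition~\ref{prop:sep}, we assume that $d$ is odd and put
\[
 w=W\Bigl(\frac{d-1}2\Bigr).
\]
The construction \eqref{eq:product} gives $\nu(\F_0)\geq w$. By Theorem~\ref{thm:cross},
\begin{equation}\label{eq:short}
 \text{every cross $\bt$-intersecting pair on $n-1$ coordinates has density product at most $w^2$.}
\end{equation}
For an admissible pair, write
\[
 \Gamma=\frac{w^2}{\nu(\F)\nu(\G)}.
\]

\subsection{The owner of a coordinate}

Fix a coordinate $v$. Let $\pi(j)$ and $\pi'(j)$ be the fractions of words in $\F$ and $\G$ that have the letter $j$ at $v$. We say that $j$ \textit{owns} $v$ if $\pi(j),\pi'(j)\geq q$. The next lemma compares sections of the two families, an idea used by Moon \cite{Moon} and by Pach and Tardos \cite{PT}.

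\begin{lemma}\label{lem:owner}
Suppose that $\Gamma\leq1$ and that $\pi,\pi'$ are not both uniform. Then $v$ has an owner, and every other letter $j$ satisfies $\pi(j),\pi'(j)\leq\Gamma/6$.
\end{lemma}

\begin{proof}
Let $\F_j$ be obtained from $\{x\in\F:x_v=j\}$ by deleting the coordinate $v$, and define $\G_j$ likewise. Then $\nu(\F_j)=m\pi(j)\nu(\F)$. For $j\neq j'$, the families $\F_j$ and $\G_{j'}$ are cross $\bt$-intersecting. So \eqref{eq:short} gives
\begin{equation}\label{eq:sections}
 \pi(j)\pi'(j')\leq\Gamma/m^2\qquad(j\neq j').
\end{equation}
Since $\max\pi\cdot\max\pi'>1/m^2$, every maximizer of $\pi$ equals every maximizer of $\pi'$. Thus there is a unique common maximizer $o$, and $\sigma=\min\{\pi(o),\pi'(o)\}>p$. Say $\sigma=\pi(o)$. Summing \eqref{eq:sections} over $j\neq o$ with $j'=o$ gives $\sigma(1-\sigma)\leq pq$. Hence $\sigma\geq q$. For $j\neq o$, \eqref{eq:sections} now yields $\pi(j),\pi'(j)\leq\Gamma/(m(m-1))\leq\Gamma/6$.
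\end{proof}

Suppose that the letters at some coordinate $v$ are uniformly distributed in $\F_0$. Then every section $(\F_0)_i$ at $v$ has density at least $w$. If a letter $j$ used $v$, a $(j,v)$-pivotal word would give a member of $(\F_0)_j$ that lies in no other section. Choose distinct letters $i,i'\neq j$. Then the pair $\bigl((\F_0)_j\cup(\F_0)_i,\ (\F_0)_{i'}\bigr)$ would violate \eqref{eq:short}. So no letter uses $v$. Deleting $v$ leaves a maximum family with even excess, and Proposition~\ref{prop:sep} follows from the even case.

We may therefore assume that every coordinate $v$ has an owner $o(v)$ in the pair $(\bU_0,\bU_0)$. Put $L_j=\{v:o(v)=j\}$. These sets partition $[n]$ and remain fixed from now on. Since $d$ is odd, there is a letter $k$ for which $|L_k|-t_k$ is odd. Set
\[
 L=L_k,\qquad h=\frac{|L|+t_k-1}{2}.
\]
If $L\neq\emptyset$, fix $v_0\in L$, and call a word $x$ \textit{high} if
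\[
 x_{v_0}=k\qquad\text{and}\qquad|A_k(x)\cap L|\geq h+1.
\]
All other words are \textit{low}. If $L=\emptyset$, every word is low.

For an admissible pair, let $y$ and $y'$ be the fractions of high words in $\F$ and $\G$. Any two high words have at least $2h-(|L|-1)=t_k$ common letters $k$ in $L-v_0$, and they have no other common letter at $v_0$. Hence the high words of $\F$ and of $\G$ remain cross $\bt$-intersecting when $v_0$ is deleted. By \eqref{eq:short},
\begin{equation}\label{eq:high}
 yy'\leq\Gamma/m^2\leq\Gamma/9.
\end{equation}

\subsection{A concave potential}

For $T>0$ and $0\leq b\leq T$, define
\begin{equation}\label{eq:Phi}
 \Phi(T,b)=\min_{0\leq\tau\leq1}\bigl(\tau^2T+3(1-\tau)b\bigr)=T-\frac{(2T-3b)_+^2}{4T}.
\end{equation}
The function $\Phi$ is nonnegative, homogeneous of degree one and nondecreasing in both variables. For every real $\tau$,
\begin{equation}\label{eq:Philower}
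 \Phi(T,b)\geq3b-\frac{9b^2}{4T}=\tau^2T+3(1-\tau)b-\frac{(\tau T-3b/2)^2}{T},
\end{equation}
and equality holds when $3b\leq2T$.

The \textit{potential} $\Psi(\F)$ is $\Phi(T,b)$, where $T$ is the density of $\F$ and $b$ is the density of its set of low words. Equivalently,
\[
 \Psi(\F)=\nu(\F)\psi(y),\qquad \psi(y)=1-\tfrac14(3y-1)_+^2.
\]
Call an admissible pair \textit{good} if $\Psi(\F)\Psi(\G)\geq w^2$ and every coordinate $v$ is owned by $o(v)$. A good pair satisfies
\begin{equation}\label{eq:Gamma}
 \Gamma\leq\psi(y)\psi(y')\leq1.
\end{equation}
For $(\bU_0,\bU_0)$, inequality \eqref{eq:high} gives $y\leq1/3$. So $\Psi(\F_0)=\nu(\F_0)$, and this pair is good.

\begin{lemma}\label{lem:step}
Let $(\bU,\bV)$ be good, and let $j\neq o(v)$. Then one of the transfers at $(j,v)$ produces a good pair without decreasing $\Psi(\F)\Psi(\G)$. If $\bU=\bV$ and $\F$ contains a $(j,v)$-pivotal word, this product strictly increases.
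\end{lemma}

\begin{proof}
Define $g,s\geq0$ by
\[
 \Psi(\F^+)=(1+g)\Psi(\F),\qquad \Psi(\F^-)=(1-s)\Psi(\F),
\]
and define $g',s'$ in the same way for $\G$. By symmetry, assume that $y\leq y'$. Then $y\leq1/3$ by \eqref{eq:high}.

Let $\eps$ be the fraction of $(j,v)$-pivotal words in $\F$, and let $\lambda\eps$ be the fraction of low $(j,v)$-pivotal words, where $0\leq\lambda\leq1$. Define $\eps',\lambda'$ in the same way for $\G$. Lemma~\ref{lem:owner} gives
\begin{equation}\label{eq:eps}
 \eps,\eps'\leq\Gamma/6\leq1/6.
\end{equation}
Each low pivotal word gives at least one low word of $\cP^*$. Indeed, if $j\neq k$, we can change the letter at $v$ to one outside $\{j,k\}$. If $j=k$, then $v\notin L$ and any change will do. It follows from \eqref{eq:effect} that
\begin{equation}\label{eq:updown}
 \frac{\Psi(\F^+)}{\nu(\F)}\geq\Phi(1+2\eps,\,1-y+\lambda\eps),\qquad
 \frac{\Psi(\F^-)}{\nu(\F)}=\Phi(1-\eps,\,1-y-\lambda\eps).
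\end{equation}
The same relations hold for $\G$.

\textbf{We first estimate $g$ and $s$.} Since $\psi(y)=1$, \eqref{eq:Phi} and \eqref{eq:updown} give
\begin{equation}\label{eq:gs}
 g\geq2\eps-\frac{(3y-1+4\eps)_+^2}{4(1+2\eps)},\qquad
 \eps\leq s\leq\eps+\frac{(3y-1+\eps)_+^2}{4(1-\eps)}.
\end{equation}
Using $y\leq1/3$ and $\eps\leq1/6$, we obtain $g\geq2\eps/(1+2\eps)\geq3\eps/2$ and $s\leq21\eps/20$. Hence
\begin{equation}\label{eq:F1}
 g\geq\tfrac{10}{7}s,\qquad s\leq\tfrac7{40}.
\end{equation}
If $y'>5/9$, more is true. In this case $\Gamma\leq\psi(y')<8/9$. So $\eps<4/27$ by \eqref{eq:eps}, and $y<8/45$ by \eqref{eq:high}. Thus $3y-1<-7/15<-3\eps$. Now \eqref{eq:gs} gives $s=\eps$ and $g\geq2\eps-\eps^2/4$. Therefore
\begin{equation}\label{eq:F2}
 g\geq\tfrac{53}{27}s,\qquad s<\tfrac4{27}\qquad\text{if }y'>5/9.
\end{equation}

\textbf{We next show that}
\begin{equation}\label{eq:G}
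 g'\geq\tfrac79s'\quad\text{always},\qquad g'\geq\tfrac87s'\quad\text{if }y'\leq5/9.
\end{equation}
If $y'\leq1/3$, the proof of \eqref{eq:F1} applies to $\G$. Otherwise, put
\[
 \tau=\tfrac32(1-y')\in[0,1],\qquad u=\tfrac32\lambda'\in[0,\tfrac32].
\]
Then $\psi(y')=\tau^2+3(1-\tau)(1-y')$. Apply \eqref{eq:Philower}, with this $\tau$, to both relations in \eqref{eq:updown} for $\G$. Since $\eps'/(1+2\eps')\leq1/8$ and $\eps'/(1-\eps')\leq1/5$, we get
\begin{align*}
 \psi(y')g'&\geq\eps'f_+(u),& f_+(u)&=2\tau^2+2(1-\tau)u-\tfrac18(u-2\tau)^2,\\
 \psi(y')s'&\leq\eps'f_-(u),& f_-(u)&=\tau^2+2(1-\tau)u+\tfrac15(u-\tau)^2.
\end{align*}
The function $f_+$ is concave and $f_-$ is convex. So it is enough to compare them at $u=0$ and $u=3/2$.

At $u=0$, we have $f_+=\frac32\tau^2=\frac54f_-$. At $u=3/2$, put $N=3-3\tau+\tau^2$. Then
\[
 f_+=N+\tau^2-\tfrac18\bigl(\tfrac32-2\tau\bigr)^2,\qquad f_-=N+\tfrac15\bigl(\tfrac32-\tau\bigr)^2.
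\]
For $0\leq\tau\leq1$, both $(\frac32-2\tau)^2$ and $(\frac32-\tau)^2$ are at most $\frac34N$. Hence
\[
 f_+\geq\tfrac{29}{32}N\geq\tfrac79\cdot\tfrac{23}{20}N\geq\tfrac79f_-.
\]
If $y'\leq5/9$, then $2/3\leq\tau\leq1$. In this range,
\[
 f_+\geq\tfrac{15}8-\tfrac1{32}=\tfrac{59}{32},\qquad f_-\leq\tfrac{13}9+\tfrac5{36}=\tfrac{19}{12},
\]
and $\frac{59}{32}>\frac87\cdot\frac{19}{12}$. This proves \eqref{eq:G}.

\textbf{We can now choose the transfer.} Let $(R,R')=(\frac{10}7,\frac87)$ if $y'\leq5/9$, and let $(R,R')=(\frac{53}{27},\frac79)$ otherwise. By \eqref{eq:F1}--\eqref{eq:G}, $g\geq Rs$ and $g'\geq R's'$. The number $(RR'-1)/(R(R'+1))$ equals $\frac{31}{150}>\frac7{40}$ in the first case and $\frac8{53}>\frac4{27}$ in the second. So it exceeds $s$ in both cases.

If $s=s'=0$, neither transfer decreases the product of the potentials. Otherwise, Lemma~\ref{lem:exchange} shows that
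\[
 (1+g)(1-s')>1\qquad\text{or}\qquad(1-s)(1+g')>1,
\]
so one transfer strictly increases it. Under the last hypothesis of the lemma we have $s\geq\eps>0$, and this alternative applies.

It remains to check the owners of the new pair, which again has $\Gamma\leq1$. By \eqref{eq:eps}, the family that shrinks loses at most a sixth of its words. At any coordinate $v'$, at least a fraction $q-1/6\geq1/2$ of its remaining words carry $o(v')$. By Lemma~\ref{lem:owner}, $v'$ has an owner in the new pair. Since $q+1/2>1$, that owner is $o(v')$.
\end{proof}

\subsection{The potential of a separated pair}

\begin{lemma}\label{lem:final}
Let $(\bU,\bV)$ be an admissible pair in which each letter $j$ uses only coordinates of $L_j$. Then $\Psi(\F)\Psi(\G)\leq w^2$.
\end{lemma}

\begin{proof}
Suppose instead that $\Gamma<\psi(y)\psi(y')$. By \eqref{eq:factor}, $|L|\geq t_k$. As $|L|-t_k$ is odd, $L\neq\emptyset$. Regard $\U=\U_k$ and $\V=\V_k$ as subfamilies of $2^L$. Since only $k$ uses $L$,
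\[
 y=\mu\bigl(\{A\in\U:v_0\in A,\ |A|\geq h+1\}\bigr)/\mu(\U),
\]
and similarly for $y'$. Order $L$ so that $v_0$ comes last, and shift $\U$ and $\V$ simultaneously. This preserves $\Gamma$. Shifts preserve sizes and never insert $v_0$ into a set, so $y$ and $y'$ do not increase. We may thus assume that $\U$ and $\V$ are shifted.

Split the sets $A\in\U$ with $A-v_0\notin\U$ into two classes. Let $\cP_0$ contain those with $|A|\leq h$, and let $\cP_1$ contain those with $|A|\geq h+1$. Write $\mu(\cP_i)=a_i\mu(\U)$, and note that $a_1\leq y$. For $i\in\{0,1\}$, put
\[
 \U^{(i)}=\{A\subseteq L-v_0:A\in\U\text{ or }A+v_0\in\cP_i\}.
\]
Define $\cQ_i$, $a_i'$ and $\V^{(i)}$ in the same way for $\V$.

We claim that $\U^{(i)}$ and $\V^{(i)}$ are cross $t_k$-intersecting. Let $A\in\U^{(i)}$ and $A'\in\V^{(i)}$ satisfy $|A\cap A'|<t_k$. Since $A'+v_0\in\V$, we have $A\notin\U$, so $A+v_0\in\cP_i$. Similarly, $A'+v_0\in\cQ_i$. These two sets meet in exactly $t_k$ points. As in the proof of Lemma~\ref{lem:extent}, shiftedness forces their union to be $L$. Their sizes therefore add up to $|L|+t_k=2h+1$. This is impossible for two sizes that are both at most $h$ or both at least $h+1$, and the claim follows.

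On the ground set $L-v_0$, the family $\U^{(i)}$ has measure $(1-a_0-a_1+ma_i)\mu(\U)$. Together with the unchanged conditions for the other letters, $\U^{(i)}$ and $\V^{(i)}$ define a cross $\bt$-intersecting pair on $n-1$ coordinates. Put
\[
 X=1+2a_0-a_1,\qquad Y=1-a_0+2a_1,
\]
and define $X',Y'$ from $a_0',a_1'$ in the same way. These numbers are nonnegative. Since $m\geq3$, \eqref{eq:short} gives
\[
 XX'\leq\Gamma,\qquad YY'\leq\Gamma.
\]
Directly from the definitions,
\[
 X+2Y\geq3,\qquad 2X'+Y'\geq3,\qquad X'\geq1-y'.
\]

As $\Gamma<1$, we may assume by symmetry that $X'<1$. Then $Y\leq\Gamma/(3-2X')$, and hence
\[
 \Gamma\geq XX'\geq X'\Bigl(3-\frac{2\Gamma}{3-2X'}\Bigr).
\]
This rearranges to $\Gamma\geq X'(3-2X')$. The function $z(3-2z)$ is at least $1$ on $[\frac12,1]$ and is increasing on $[0,\frac12]$. Therefore $X'<1/2$. With $\beta=1-y'\leq X'$, we conclude that
\[
 \Gamma\geq\beta(3-2\beta)\geq3\beta-\tfrac94\beta^2=\psi(y')\geq\psi(y)\psi(y'),
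\]
a contradiction.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
It remains to treat odd $d$ when every coordinate has an owner. Suppose that, in $(\bU_0,\bU_0)$, some letter $j\neq o(v)$ uses a coordinate $v$. Then $\F_0$ contains a $(j,v)$-pivotal word. By Lemma~\ref{lem:step}, a transfer at $(j,v)$ gives a good pair with
\[
 \Psi(\F)\Psi(\G)>w^2.
\]
Apply Lemma~\ref{lem:step} again as long as some letter uses a coordinate that it does not own. Each transfer removes one such use, creates no new use, and preserves the strict inequality. We end with a pair that contradicts Lemma~\ref{lem:final}. Hence every coordinate is used by its owner only, and $(\bU_0,\bU_0)$ is separated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\F$ be a $\bt$-intersecting family of maximum size. By Proposition~\ref{prop:sep} and \eqref{eq:factor}, there are disjoint sets $L_j\subseteq[n]$ and $t_j$-intersecting families $\U_j\subseteq2^{L_j}$ such that
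\[
 \F=\{x:A_j(x)\cap L_j\in\U_j\text{ for every }j\},\qquad \nu(\F)=\prod_{j=1}^m\mu(\U_j).
\]
For $t_j\geq1$, choose $r_j$ to maximize $K_{t_j}(r_j)$ subject to $t_j+2r_j\leq|L_j|$. For $t_j=0$, take $r_j=0$, so that $K_0(r_j)=1$. Then $\sum_jr_j\leq\lfloor d/2\rfloor$, and Theorem~\ref{thm:filmus} gives
\[
 \nu(\F)\leq\prod_{j=1}^mK_{t_j}(r_j)\leq W\bigl(\lfloor d/2\rfloor\bigr).
\]

The construction \eqref{eq:product} attains the right-hand side, so equality holds in every factor. By Theorem~\ref{thm:filmus}, $\U_j$ is a Frankl family when $t_j\geq1$. When $t_j=0$, we have $\U_j=2^{L_j}$, which corresponds to $T_j=\emptyset$. Thus $\F$ has the form \eqref{eq:product}, with parameters attaining the maximum in \eqref{eq:W}. Conversely, every such family is $\bt$-intersecting and has $m^nW(\lfloor d/2\rfloor)$ words.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK97} R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets, European J. Combin. 18 (1997), 125--136.

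\bibitem{AK98} R. Ahlswede and L. H. Khachatrian, The diametric theorem in Hamming spaces---optimal anticodes, Adv. in Appl. Math. 20 (1998), 429--449.

\bibitem{AK99} R. Ahlswede and L. H. Khachatrian, A pushing-pulling method: new proofs of intersection theorems, Combinatorica 19 (1999), 1--15.

\bibitem{BSW} C. Bang, H. Sharp Jr. and P. Winkler, On families of finite sets with bounds on unions and intersections, Discrete Math. 45 (1983), 123--126.

\bibitem{CFW} F. Chang, P. Frankl and J. Wang, Proving the optimality of the product construction for the intersection--union problem, arXiv:2610.25049.

\bibitem{DL} D. E. Daykin and L. Lov\'asz, The number of values of a Boolean function, J. London Math. Soc. 12 (1976), 225--230.

\bibitem{Filmus} Y. Filmus, The weighted complete intersection theorem, J. Combin. Theory Ser. A 151 (2017), 84--101. See also arXiv:1610.00756, Theorem~2.1.

\bibitem{Frankl75} P. Frankl, The proof of a conjecture of G. O. H. Katona, J. Combin. Theory Ser. A 19 (1975), 208--213.

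\bibitem{Frankl87} P. Frankl, The shifting technique in extremal set theory, in: Surveys in Combinatorics 1987, London Math. Soc. Lecture Note Ser. 123, 81--110.

\bibitem{FF} P. Frankl and Z. F\"uredi, The Erd\H{o}s--Ko--Rado theorem for integer sequences, SIAM J. Algebraic Discrete Methods 1 (1980), 376--381.

\bibitem{FK} P. Frankl and A. Kupavskii, Intersection problems and a correlation inequality for integer sequences, arXiv:2408.08221.

\bibitem{FT} P. Frankl and N. Tokushige, The Erd\H{o}s--Ko--Rado theorem for integer sequences, Combinatorica 19 (1999), 55--63.

\bibitem{Katona} G. O. H. Katona, Intersection theorems for systems of finite sets, Acta Math. Acad. Sci. Hungar. 15 (1964), 329--337.

\bibitem{Moon} A. Moon, An analogue of the Erd\H{o}s--Ko--Rado theorem for the Hamming schemes $H(n,q)$, J. Combin. Theory Ser. A 32 (1982), 386--390.

\bibitem{PT} J. Pach and G. Tardos, Cross-intersecting families of vectors, Graphs Combin. 31 (2015), 477--495.

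\bibitem{Seymour} P. D. Seymour, On incomparable collections of sets, Mathematika 20 (1973), 208--209.

\bibitem{WF} Y. Wu and L. Feng, A complete solution to the Tokushige measure conjecture and its stability, arXiv:2608.29512.

\bibitem{ZW} H. Zhang and B. Wu, On a conjecture of Tokushige for cross-$t$-intersecting families, J. Combin. Theory Ser. B 171 (2025), 49--70.

\end{thebibliography}

\end{document}
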